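# An explicit involution of the absolute Galois group of a $p$-adic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be odd and let $k/\mathbb Q_p$ be a finite extension of degree at least $3$. Nishio recently proved that $\operatorname{Out}(G_k)$ has a finite subgroup that is not quasi-geometric. We give a short proof by writing down an involution of $G_k$ on the Jannsen–Wingberg generators. The construction needs only one square root in a pro-$p$ group.

## 1. Introduction

Let $k$ be a finite extension of $\mathbb Q_p$ with absolute Galois group $G=G_k$. Following Hoshi [3, Definition 6.5], a finite subgroup of $\operatorname{Out}(G)$ is *quasi-geometric* if its inverse image in $\operatorname{Aut}(G)$ is isomorphic to the absolute Galois group of a finite extension of some $\mathbb Q_\ell$. Subgroups that come from field automorphisms of $k$ are quasi-geometric. The main result of Nishio [8] is the following.

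**Theorem 1** ([8, Theorem 3]). *If $p$ is odd and $d=[k:\mathbb Q_p]\ge 3$, then $\operatorname{Out}(G)$ has a finite subgroup that is not quasi-geometric.*

Absolute Galois groups of $\ell$-adic fields are torsion-free. It therefore suffices to find a nontrivial automorphism of $G$ of finite order.

**Previous work.** The only earlier proof I know is Nishio's. It starts from the Jannsen–Wingberg presentation of $G$ and has four steps.

1. It constructs a finite group of automorphisms of the quotient of $G$ by the third term of a central series of the wild inertia group. It shows that this group still acts faithfully modulo the second term, using local class field theory and [4].
2. It lifts these automorphisms to $G$ by a theorem of Wingberg [10, Satz 2]. This gives no control of their orders.
3. It proves that the kernel of the reduction map on automorphisms is a pro-$p$ group.
4. It applies the profinite Schur–Zassenhaus theorem to obtain lifts of finite order.

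**What is new.** We replace all four steps by a formula. Let $x,y$ be the last two Jannsen–Wingberg generators. We show that
$$
x\mapsto t\,x^{-1}t^{-1},\qquad y\mapsto t\,y^{-1}t^{-1},\qquad\text{where } t=[x,y]^{-1/2}\,xy,
$$
with all other generators fixed, defines an automorphism of $G$ of order $2$. The proof uses only the presentation and the torsion-freeness just mentioned. Nishio's proof also uses both.

The idea of defining automorphisms by substitutions that preserve the relation is not new. The twist $y\mapsto yx$, which has infinite order, appears in [7, end of Chapter VII, §5]. Such twists and their analogy with Dehn twists are studied by Gropper [2] and Kondo [6]. The new ingredient is the square root, which makes the order finite.

Sections 2 and 3 contain the whole proof of Theorem 1. Nishio's introduction also states two auxiliary theorems. We do not need them, but the appendix gives short proofs of both.

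## 2. The two standard inputs

We write $[u,v]=uvu^{-1}v^{-1}$. Homomorphisms of profinite groups are continuous.

**Torsion-freeness.** *The absolute Galois group of a finite extension of $\mathbb Q_\ell$ is torsion-free.*

Indeed, by the Artin–Schreier theorem, the fixed field of a nontrivial element of finite order would be real closed. Then $\mathbb Q_\ell$ could be ordered. This is impossible, because the negative integer $1-\ell^3$ is a square in $\mathbb Q_\ell$.

**The Jannsen–Wingberg presentation** ([5]; [7, Theorem 7.5.14]). *Let $p$ be odd, let $d\geq 3$, and let $q$ be the order of the residue field of $k$. Then $G$ is the profinite group with generators $\sigma,\tau,x_0,\dots,x_d$ and the following defining conditions:*

- **(a)** *$x_0,\dots,x_d$ lie in a closed normal pro-$p$ subgroup;*
- **(b)** *$\sigma\tau\sigma^{-1}=\tau^q$;*
- **(c)** *$R\cdot[x_{d-2m+1},x_{d-2m+2}]\cdots[x_{d-1},x_d]=1$.*

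*Here $m=\lfloor (d-1)/2\rfloor\ge1$, and $R$ is a certain profinite word in $\sigma,\tau,x_0,\dots,x_{d-2m}$.*

In other words, the generators satisfy (a)–(c), and any tuple satisfying (a)–(c) in a profinite group is their image under a unique homomorphism from $G$. The form of $R$ will not matter. Neither does the commutator convention, since one passes to the other convention by inverting the last $2m$ generators.

Let $P$ be the closed normal subgroup of $G$ generated by $x_0,\dots,x_d$. By (a), it is a pro-$p$ group.

## 3. Proof of Theorem 1

Put $x=x_{d-1}$ and $y=x_d$. These generators enter (b) and (c) only through the commutator
$$c=[x,y]=(xy)(yx)^{-1}.$$
Since $c$ lies in the pro-$p$ group $P$ and $\tfrac12\in\mathbb Z_p$, we can form $r=c^{1/2}$. It lies in the closure of $\langle c\rangle$ and satisfies $r^2=c$. Put $t=r^{-1}xy\in P$. Then
$$
xy=rt,\qquad yx=r^{-1}t.
$$

**The endomorphism $\theta$.** Put $X=tx^{-1}t^{-1}$ and $Y=ty^{-1}t^{-1}$. These elements lie in $P$, and
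$$
XY=t\,(yx)^{-1}t^{-1}=rt^{-1},\qquad YX=t\,(xy)^{-1}t^{-1}=r^{-1}t^{-1}.
$$
Hence $[X,Y]=(XY)(YX)^{-1}=r^2=c$, so replacing $(x,y)$ by $(X,Y)$ preserves (a)–(c). There is therefore an endomorphism $\theta$ of $G$ with $\theta(x)=X$ and $\theta(y)=Y$ that fixes the other generators.

**$\theta^2$ is the identity.** Since $\theta$ fixes $c$, it fixes $r$ by continuity. Thus $\theta(t)=r^{-1}XY=t^{-1}$. For $z\in\{x,y\}$ we get
$$
\theta^2(z)=\theta(t)\,\theta(z)^{-1}\,\theta(t)^{-1}=t^{-1}\,(tzt^{-1})\,t=z .
$$
So $\theta^2=\mathrm{id}$. In particular, $\theta$ is an automorphism.

**$\theta$ is not inner.** Sending $x$ to $1\in\mathbb Z/p$ and every other generator to $0$ respects (a)–(c). This defines a homomorphism $\chi\colon G\to\mathbb Z/p$. Since $p$ is odd,
$$\chi(\theta(x))=-1\ne 1=\chi(x).$$
So $\theta$ is not inner, and in particular it is not the identity.

**Conclusion.** The class of $\theta$ generates a subgroup of order $2$ of $\operatorname{Out}(G)$. Its inverse image in $\operatorname{Aut}(G)$ contains $\theta$, so it is not torsion-free. Hence this subgroup is not quasi-geometric. $\qquad\blacksquare$

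*Where the formula comes from.* On the discrete free group $\langle x,y\rangle$, the substitution $z\mapsto (yx)z^{-1}(yx)^{-1}$, for $z=x,y$, fixes $c$. Its square is conjugation by $c^{-1}$. This is the classical fact that the half-turn of a one-holed torus squares to a Dehn twist about the boundary (see [1]). In a pro-$p$ group with $p$ odd, half of that twist can be undone by conjugating $x$ and $y$ by $c^{1/2}$. The result is $\theta$.

## Appendix. Nishio's two auxiliary theorems

Nothing in this appendix is used above. For a pro-$p$ group $Q$, write $\Phi(Q)=\overline{Q^p[Q,Q]}$ for its Frattini subgroup.

**Proposition 2.** *Let $p$ be any prime, $J$ a topologically finitely generated profinite group, and $Q$ a closed normal pro-$p$ subgroup of $J$. Let $N\subseteq\Phi(Q)$ be a closed normal subgroup of $J$. Then the group $K$ of automorphisms of $J$ that preserve every coset of $N$ is a pro-$p$ group.*

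Taking for $N$ the $i$-th term, $i\ge2$, of the descending $p^s$-central series of $Q$ gives [8, Theorem 1]. Nishio notes that S. Ishii independently obtained a similar result. The proof below is the classical fixed-point argument for coprime automorphisms.

*Proof.* The group $K$ is a closed subgroup of $\prod_U\operatorname{Aut}(J/U)$, where $U$ runs over the open characteristic subgroups of $J$. The image of $\Phi(Q)$ in $J/U$ is $\Phi(QU/U)$. So it suffices to treat the case where $J$ is finite and $N=\Phi(Q)$.

Let $\alpha\in K$ satisfy $\alpha^\ell=1$ for a prime $\ell\ne p$, and let $C\subseteq J$ be its fixed subgroup. Each coset of $\Phi(Q)$ is $\alpha$-stable and has $p$-power size, so it contains a fixed point. Thus $J=C\,\Phi(Q)$, and hence $Q=(C\cap Q)\,\Phi(Q)$. The Frattini property gives $Q\subseteq C$. So $C=J$ and $\alpha=1$. By Cauchy's theorem, $K$ is a $p$-group. $\blacksquare$

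**Proposition 3.** *Let $p$ be odd, $d\ge3$ and $m=\lfloor (d-1)/2\rfloor$. Every subgroup $H$ of $(\mathbb Z/2)^m\rtimes\mathfrak S_m$ of order prime to $p$ embeds in $\operatorname{Aut}(G)$, and the embedding can be chosen so that $H\to\operatorname{Out}(G)$ is injective.*

This contains [8, Theorem 2]. As in [8], we use the Schur–Zassenhaus theorem: a profinite extension of a finite group of order prime to $p$ by a normal pro-$p$ subgroup splits [9, Theorem 2.3.15]. Wingberg's lifting theorem is again unnecessary.

*Proof.* Let $F$ be the free pro-$p$ group on $a_1,b_1,\dots,a_m,b_m$, and let $j\colon F\to P$ send these generators, in order, to $x_{d-2m+1},\dots,x_d$. Put $c_i=[a_i,b_i]$ and $V=F/\Phi(F)=\mathbb F_p^{2m}$. Let $\Gamma$ be the stabilizer of $c_1\cdots c_m$ in $\operatorname{Aut}(F)$, which is a closed subgroup. Write $\gamma\mapsto\bar\gamma$ for the natural map $\Gamma\to\operatorname{GL}(V)$. Its kernel is pro-$p$, by Proposition 2 with $J=Q=F$.

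The group $\Gamma$ contains the involution of Section 3 applied to any one pair $(a_i,b_i)$, since the same computation works in $F$. For $i<m$ it also contains the change of basis
$$
(a_i,\ b_i,\ a_{i+1},\ b_{i+1})\mapsto(c_ia_{i+1}c_i^{-1},\ c_ib_{i+1}c_i^{-1},\ a_i,\ b_i),
$$
which fixes $c_ic_{i+1}$. On $V$, the first kind of map negates one pair of basis vectors, and the second swaps two adjacent pairs. These generate a copy of $(\mathbb Z/2)^m\rtimes\mathfrak S_m$ in $\operatorname{GL}(V)$. By Schur–Zassenhaus, some subgroup $H'\subseteq\Gamma$ maps isomorphically onto $H\subseteq\operatorname{GL}(V)$.

By the presentation, each $\gamma\in\Gamma$ gives a unique endomorphism $\tilde\gamma$ of $G$ that fixes $\sigma,\tau,x_0,\dots,x_{d-2m}$ and satisfies $\tilde\gamma j=j\gamma$. By uniqueness, $\gamma\mapsto\tilde\gamma$ respects composition and the identity. So it is a homomorphism $\Gamma\to\operatorname{Aut}(G)$.

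The presentation also gives a surjection $\psi\colon G\to V$ that kills $\sigma,\tau,x_0,\dots,x_{d-2m}$ and for which $\psi j$ is the projection $F\to V$. Checking on generators shows that $\psi\tilde\gamma=\bar\gamma\psi$. Since $V$ is abelian, $\tilde\gamma$ can be inner only if $\bar\gamma=1$. Hence $H'$ injects into $\operatorname{Out}(G)$. $\blacksquare$
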